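\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{An elementary proof of Jung's bound for the intersection of nodal lines with circles and horocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an $L^2$ Laplace eigenfunction with eigenvalue $-1/4-\tau^2$, $\tau>0$, on a hyperbolic surface of finite area. Jung proved that its nodal set meets a fixed closed horocycle in $O(\tau)$ points, and that the same holds for a geodesic circle when the surface is compact. We give one short proof for both curves. It uses elementary estimates for an ordinary differential equation and a comparison of areas, and needs no special functions or Eisenstein series. It also covers geodesic circles on noncompact surfaces.
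\end{abstract}

\section{Introduction}
Let $Y=\Gamma\backslash\mathbb{H}$, where $\Gamma\subset PSL(2,\mathbb{R})$ is a discrete subgroup, possibly with torsion, and suppose that $Y$ has finite area. Let $\phi$ be a real valued function on $Y$ with
\[
\triangle\phi=-\Big(\frac14+\tau^2\Big)\phi,\qquad \tau>0,\qquad \|\phi\|_{L^2(Y)}=1,
\]
and write $N(\phi)$ for its zero set. We count the points of $N(\phi)$ on a fixed curve $\gamma$.

The letters $C,c$ denote positive constants which may change from line to line. They, and the constants implied by $\ll$ and $\asymp$, may depend on $Y$, $\gamma$ and other data declared fixed, but never on $\phi$, $\tau$ or a Fourier index $n$. The $L^2$ eigenvalues of $Y$ have no finite accumulation point, so $\tau\geq\tau_0$ for some $\tau_0>0$ depending only on $Y$. In particular, constants and powers of $\tau$ can be absorbed into $e^{C\tau}$.

We prove the following.
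\begin{thm}\label{main}
Let $\gamma$ be a geodesic circle or a closed horocycle on $Y$. Then
\begin{equation}\label{good}
\|\phi\|_{L^2(\gamma)}\geq e^{-C\tau}.
\end{equation}
Moreover the set $N(\phi)\cap\gamma$ is finite, and
\begin{equation}\label{count}
|N(\phi)\cap\gamma|\ll_{Y,\gamma}\tau .
\end{equation}
\end{thm}

For closed horocycles, and for circles on compact surfaces, this is the main theorem of Jung \cite{J}. For circles on noncompact surfaces, \cite{J} records the bound $O(\tau\log^2\tau)$.

Curves satisfying (\ref{good}) are called ``good'' by Toth and Zelditch \cite{TZ}. The passage from (\ref{good}) to (\ref{count}) is their complexification argument, which has its roots in \cite{DF}, so the difficulty lies in (\ref{good}). Other lower bounds for restrictions are known under arithmetic hypotheses \cite{GRS}, along subsequences of large density \cite{TZ2}, for sequences with a localized defect measure \cite{CT}, and for the full Cauchy data on compact surfaces \cite{GZ}. (The preprint \cite{WZ} states a uniform lower bound for every smooth curve on a compact negatively curved surface, but in that generality the statement conflicts with eigenfunctions that are odd under a reflection.) We use none of these results.

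Jung obtains (\ref{good}) by finding a large Fourier coefficient in a range $c_1\tau<|n|<c_2\tau$ and applying uniform asymptotics of Legendre and Bessel functions. For circles he finds it by integrating over an annulus containing many copies of $Y$. In the presence of cusps this loses logarithms, because mass may escape into them (see \cite{CLT} for recent work on escape of mass). For horocycles he therefore turns to the continuation of Eisenstein series, the Maass--Selberg relation, and an approximate functional equation for Rankin--Selberg $L$-functions.

We keep Jung's annulus, and his observation that the modes with $|n|>c_1\tau$ can be detected on $\gamma$. The main change is that all energies are compared with the energy $\mu$ of $\phi$ on a fixed compact part of $Y$, instead of with its total energy. Consider annuli of a fixed width, concentric with $\gamma$.
\begin{enumerate}
\item The modes with $|n|\leq c_1\tau$ have energy $O(\mu)$ on every distant annulus.
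\item Some distant annuli cover the compact part as many times as we please. On such an annulus the modes with $|n|>c_1\tau$ must have energy at least $\mu$.
\item The energy of those modes is at most $e^{C\tau}\|\phi\|_{L^2(\gamma)}^{2\delta}$, for some $\delta>0$.
\end{enumerate}
The first two steps are homogeneous in $\mu$, so the annulus can be chosen independently of $\phi$, however much mass escapes. After that, any bound $\mu\geq e^{-C\tau}$ suffices, and this is easy to prove.

Besides Green's formula, Parseval's identity and Jensen's formula, we use the standard facts that $Y$ is the union of a compact set and finitely many cusps, and that Dirichlet domains are fundamental domains. For these, and for the discreteness of the eigenvalues, see \cite{I}.

\section{Radial functions}
Throughout this section, either $\rho(r)=\sinh r$ on $I=(0,\infty)$ and $\kappa=1$, or $\rho(r)=e^r$ on $I=\mathbb{R}$ and $\kappa=0$. We fix $r_0\in I$ and put
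\[
c_1=2\rho(r_0).
\]
For $n\in\mathbb{Z}$, let $v$ be a real solution on $I$ of
\begin{equation}\label{ode}
v''+qv=0,\qquad q=\tau^2-\frac{n^2-\kappa/4}{\rho^2}.
\end{equation}
We call $v$ \emph{regular} if $\liminf|v|=0$ at the left end of $I$. The \emph{energy} of $v$ is
\[
E=v'^2+\Big(\tau^2+\frac{n^2}{\rho^2}\Big)v^2 .
\]
We also use the classical quantity
\begin{equation}\label{W}
W=v'^2+qv^2,\qquad\text{which satisfies}\qquad W'=q'v^2 .
\end{equation}
The first lemma is a form of Sonin's argument (compare \cite[\S7.31]{S}).

\begin{lem}\label{low}
There is a constant $R\geq r_0$ such that $E(r)\ll E(s)$ whenever $|n|\leq c_1\tau$ and $r,s\geq R$. The implied constant is absolute.
\end{lem}
\begin{proof}
Choose $R\geq r_0$ with $\rho(R)^2\geq 2c_1^2+\tau_0^{-2}$. On $[R,\infty)$ we then have $(n^2+1/4)/\rho^2\leq\tau^2/2$. So $q$ takes values in $[\tau^2/2,3\tau^2/2]$ there, and $W\asymp E$. By (\ref{W}) we have $|W'|\leq(|q'|/q)W$. Since $q$ is monotone, integration gives $W(r)\leq 3W(s)$.
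\end{proof}

\begin{lem}\label{high}
Fix $b\geq r_0$. If $v$ is regular and $r_0\leq r\leq b$, then
\begin{align}
E(r)&\leq e^{C|n|}\,v(r_0)^2 &&\text{for } |n|>c_1\tau,\label{out}\\
E(r)&\leq e^{C\tau-c|n|}\int_{b+1}^{b+2}E(s)\,ds &&\text{for all } n.\label{in}
\end{align}
\end{lem}
\begin{proof}
Fix $a\in I$ with $a<r_0$, and put $J=[a,b+2]$ and $\omega=\tau+|n|$. On $J$ we have $|q|\ll\omega^2$ and $E\asymp G$, where $G=v'^2+\omega^2v^2$. Since $|G'|=2|(\omega^2-q)vv'|\ll\omega G$, it follows that
\begin{equation}\label{gronwall}
E(r)\leq e^{C\omega}E(s)\qquad(r,s\in J).
\end{equation}

Suppose that $t\in I$ and $|n|>2\rho(t)\tau$, and put $k=|n|/(2\rho(t))$. Then $n\neq0$ and $\tau<k$, so to the left of $t$ we have
\[
-q\geq 3k^2-\tau^2\geq k^2,\qquad (v^2)''=2v'^2-2qv^2\geq0 .
\]
A nonnegative convex function with lower limit $0$ at the left end of its domain is nondecreasing. Thus $|v|$ is nondecreasing up to $t$, and after replacing $v$ by $-v$ if necessary,
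\begin{equation}\label{sign}
v\geq0\quad\text{and}\quad v'\geq 0\qquad\text{on } I\cap(-\infty,t].
\end{equation}

To prove (\ref{out}), take $t=r_0$. By (\ref{sign}) and the mean value theorem, there is $s\in(a,r_0)$ with $0\leq v(s)\leq v(r_0)$ and $0\leq v'(s)\leq v(r_0)/(r_0-a)$. Hence $E(s)\ll\omega^2v(r_0)^2$. Now apply (\ref{gronwall}), noting that $\omega\ll|n|$.

To prove (\ref{in}), take $t=b+2$. If $|n|\leq2\rho(t)\tau$, then $\omega\ll\tau$ and (\ref{gronwall}) suffices. Otherwise put $h=v'+kv$. By (\ref{sign}) and $k\asymp\omega$, on $J$ we have
\[
h\geq0,\qquad h^2\asymp E,\qquad h'=-qv+kv'\geq kh .
\]
So $h(r)\leq e^{-k}h(s)$ for $s\in[b+1,b+2]$. Squaring and integrating in $s$ gives (\ref{in}).
\end{proof}

\section{Analysis on hyperbolic surfaces}
\subsection{Fourier expansion}\label{fourier}
If $\gamma$ is a circle, let $\Gamma_0$ be the trivial group, let $(r,\theta)$ be polar coordinates on $\mathbb{H}$ about a lift of the center, and let $\rho=\sinh r$. If $\gamma$ is a closed horocycle, conjugate $\Gamma$ so that the corresponding cusp is $\infty$, with stabilizer $\Gamma_0$ generated by $z\mapsto z+2\pi$. In that case write $z=\theta+ie^{-r}$ and let $\rho=e^r$. In both cases $Z=\Gamma_0\backslash\mathbb{H}$ carries the metric
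\[
dr^2+\rho(r)^2d\theta^2,\qquad r\in I,\quad\theta\in\mathbb{R}/2\pi\mathbb{Z},
\]
and $\gamma$ is the image in $Y$ of a curve $r=r_0$. We regard $\phi$ also as a function on $Z$, and write $Z[a,b]$ for the annulus $a\leq r\leq b$.

For a subset $U$ of $Y$ or of $Z$, put
\[
\En(U)=\int_U\big(|\nabla\phi|^2+\tau^2\phi^2\big)\,dA .
\]
Since $Y$ is complete, Green's formula gives $\En(Y)=1/4+2\tau^2$. By the discreteness of $\Gamma$, a fixed compact annulus maps to $Y$ with bounded multiplicity. Hence, if $K\subset Y$ contains its image,
\begin{equation}\label{upper}
\En(Z[a,b])\ll_{a,b}\En(K)\ll\tau^2 .
\end{equation}

The functions $\psi_n(\theta)=(\cos n\theta+\sin n\theta)/\sqrt{2\pi}$, $n\in\mathbb{Z}$, form a real orthonormal basis of $L^2(\mathbb{R}/2\pi\mathbb{Z})$, and $\psi_n'=n\psi_{-n}$. Expand
\[
\phi(r,\theta)=\rho(r)^{-1/2}\sum_{n\in\mathbb{Z}}v_n(r)\psi_n(\theta).
\]
From
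\[
\triangle=\partial_r^2+\frac{\rho'}{\rho}\partial_r+\frac{1}{\rho^{2}}\partial_\theta^2,
\qquad
\frac{(\sqrt\rho)''}{\sqrt\rho}=\frac14-\frac{\kappa}{4\rho^2},
\]
we see that $v_n$ solves (\ref{ode}). It is also regular. For a circle, this holds because $\rho(0)=0$ and $\phi$ is bounded near the center. For a horocycle, the region $r\leq r_1$ embeds in $Y$ when $r_1$ is sufficiently negative, so $\int_{-\infty}^{r_1}v_n^2\,dr\leq1$.

Let $E_n$ be the energy of $v_n$. Parseval's identity gives $\sum_n v_n(r_0)^2=\|\phi\|_{L^2(\gamma)}^2$ and
\[
\sum_nE_n(r)=\int_0^{2\pi}\Big(\Big(\partial_r\phi+\frac{\rho'}{2\rho}\phi\Big)^2+\frac{(\partial_\theta\phi)^2}{\rho^2}+\tau^2\phi^2\Big)\rho\,d\theta .
\]
As $\tau\geq\tau_0$ and $\rho'/\rho$ is bounded on $[r_0,\infty)$, we obtain
\begin{equation}\label{parseval}
\sum_n\int_a^bE_n\,dr\asymp\En(Z[a,b]),
\end{equation}
uniformly for $r_0\leq a<b$. When $\rho=e^r$, this holds for all $-\infty\leq a<b$.

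The next lemma contains an inequality of three-circles type, with $\gamma$ as the inner circle.

\begin{lem}\label{three}
Fix $b\geq r_0$. There is a constant $\delta>0$ such that, for $r_0\leq r\leq b$,
\begin{align}
E_n(r)&\leq e^{C\tau-c|n|}\qquad(n\in\mathbb{Z}),\label{decay}\\
\sum_{|n|>c_1\tau}E_n(r)&\leq e^{C\tau}\|\phi\|_{L^2(\gamma)}^{2\delta}.\label{interp}
\end{align}
\end{lem}
\begin{proof}
The bound (\ref{decay}) follows from (\ref{in}), (\ref{parseval}) and (\ref{upper}). Take $C,c$ for which both (\ref{out}) and (\ref{decay}) hold, and put $\delta=c/(2C+2c)$. For $|n|>c_1\tau$,
\[
E_n(r)\leq\big(e^{C|n|}\|\phi\|_{L^2(\gamma)}^2\big)^{\delta}\big(e^{C\tau-c|n|}\big)^{1-\delta}
\leq e^{C\tau-c|n|/2}\,\|\phi\|_{L^2(\gamma)}^{2\delta}.
\]
Summing over $n$ gives (\ref{interp}).
\end{proof}

\subsection{Cusps}
The total energy is of order $\tau^2$. We show that a share $\gg\tau^{-2}$ of it stays in a compact set. The proof is a Rellich type identity, applied one mode at a time.

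\begin{lem}\label{cusp}
There is a compact set $K_0\subset Y$, independent of $\phi$, with $\En(K_0)\gg1$.
\end{lem}
\begin{proof}
If $Y$ is compact, take $K_0=Y$. Otherwise give each cusp the horocyclic coordinates of \S\ref{fourier}. Choose $r_1\leq0$ so that the regions $r\leq r_1+1$ of the different cusps embed disjointly in $Y$, and let $K_0$ be the complement of the regions $r<r_1$.

Expand $\phi$ in one cusp, and let $W_n$ be the quantity (\ref{W}) for $v_n$. Then
\[
|W_n|\leq E_n,\qquad W_n'=2n^2e^{-2r}v_n^2 .
\]
Thus $W_n$ is monotone, and by (\ref{parseval}) it is integrable near $-\infty$. So it tends to $0$ there. For $n=0$ this forces the constant $W_0=E_0$ to vanish, whence $v_0=0$. For $n\neq0$ and $s\in[r_1,r_1+1]$,
\[
\int_{-\infty}^{r_1}v_n^2\,dr\leq\int_{-\infty}^{s}2n^2e^{-2r}v_n^2\,dr=W_n(s)\leq E_n(s).
\]
Integrating in $s$, summing over $n$ and using (\ref{parseval}), we get
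\[
\int_{r<r_1}\phi^2\,dA\ll\En(K_0).
\]
Also $\int_{K_0}\phi^2\,dA\leq\tau_0^{-2}\En(K_0)$. Adding the contributions of $K_0$ and of the cusps gives $1\ll\En(K_0)$.
\end{proof}

\subsection{Lattice points}
Fix a point $o\in\mathbb{H}$ with trivial stabilizer in $\Gamma$, and let $F$ be the Dirichlet domain centered at $o$. For $z\in F$, the distance $d(z,o)$ equals the distance between the images of $z$ and $o$ in $Y$. The sets $gF$, $g\in\Gamma_0\backslash\Gamma$, tile $Z$. For $t\in\mathbb{R}$ put
\[
m(t)=\#\{g\in\Gamma_0\backslash\Gamma:\ |r(go)-t|\leq1\}.
\]

\begin{lem}\label{lattice}
We have $\limsup_{t\to+\infty}m(t)=\infty$.
\end{lem}
\begin{proof}
Each region $r\leq t$ of $Z$ is compact, or is the union of a compact set and a cusp which embeds in $Y$. So it contains only finitely many of the points $go$. If the lemma fails, there is therefore an $L$ with $m(t)\leq L$ for all real $t$.

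The function $r$ is $1$-Lipschitz, so $|r(gz)-t|\leq1$ implies $|r(go)-t|\leq1+d(z,o)$. For a given $z$, this happens for at most $L(2+d(z,o))$ cosets $g$. Hence
\[
\mathrm{Area}(Z[t-1,t+1])\leq L\int_F\big(2+d(z,o)\big)\,dA(z).
\]
The integral is finite, because the part of a cusp at depth greater than $s$ has area $O(e^{-s})$. But the left side tends to infinity with $t$, a contradiction.
\end{proof}

\section{Complexification}
The following lemma is the argument of \cite{TZ}, in the form used in \cite[\S4]{J}. We include the proof.

\begin{lem}\label{jensen}
If $\phi$ does not vanish identically on $\gamma$, then
\[
|N(\phi)\cap\gamma|\ll\log\frac{e^{C\tau}}{\|\phi\|_{L^2(\gamma)}} .
\]
\end{lem}
\begin{proof}
By (\ref{decay}) we have $|v_n(r_0)|\leq e^{C\tau-2\epsilon|n|}$ for a constant $\epsilon>0$. Also $|\psi_n(\theta)|\leq e^{|n||\mathrm{Im}\,\theta|}$ for complex $\theta$. Hence $f(\theta)=\phi(r_0,\theta)$ extends holomorphically to the strip $|\mathrm{Im}\,\theta|<\epsilon$, where $|f|\leq e^{C\tau}$.

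Choose a real $\theta_0$ with $|f(\theta_0)|\gg\|\phi\|_{L^2(\gamma)}$. The map
\[
\theta\mapsto\tanh\frac{\pi(\theta-\theta_0)}{4\epsilon}
\]
takes the strip conformally onto the unit disc. It sends $\theta_0$ to $0$, and the period $[\theta_0-\pi,\theta_0+\pi]$ onto $[-\eta,\eta]$, where $\eta=\tanh(\pi^2/(4\epsilon))<1$. By Jensen's formula, the number $M$ of zeros of $f$ in this period satisfies
\[
M\log\frac1\eta\leq\log\frac{e^{C\tau}}{|f(\theta_0)|}.
\]
Since $|N(\phi)\cap\gamma|\leq M$, the lemma follows.
\end{proof}

\section{Geodesic circles and closed horocycles}
\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ be as in Lemma \ref{low}. Put $F_D=\{z\in F: d(z,o)\leq D\}$, and fix $D$ so large that the image $K$ of $F_D$ in $Y$ contains both $K_0$ and the image of $Z[R,R+1]$. By Lemma \ref{cusp},
\[
\mu:=\En(K)\gg1 .
\]

For $t\geq R+D+1$ let $J_t=[t-D-1,t+D+1]$. The annulus $r\in J_t$ contains $m(t)$ nonoverlapping translates $gF_D$, each of energy $\mu$. By (\ref{parseval}),
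\begin{equation}\label{all}
\sum_{n}\int_{J_t}E_n\,dr\geq c_2\,m(t)\,\mu .
\end{equation}
On the other hand, by Lemma \ref{low}, $\int_{J_t}E_n\,dr\ll(2D+2)\int_R^{R+1}E_n\,dr$ for $|n|\leq c_1\tau$. Summing over these $n$ and applying (\ref{parseval}) and (\ref{upper}) to $Z[R,R+1]$, we get
\begin{equation}\label{few}
\sum_{|n|\leq c_1\tau}\int_{J_t}E_n\,dr\leq C_2\,\mu .
\end{equation}
The constants $c_2,C_2>0$ depend neither on $t$ nor on $\phi$. By Lemma \ref{lattice} we can therefore fix $t\geq R+D+1$, depending only on $Y$ and $\gamma$, with $c_2m(t)\geq C_2+1$. Subtract (\ref{few}) from (\ref{all}), and apply (\ref{interp}) with $b=t+D+1$:
\[
1\ll\mu\leq\sum_{|n|>c_1\tau}\int_{J_t}E_n\,dr\ll e^{C\tau}\|\phi\|_{L^2(\gamma)}^{2\delta}.
\]
This proves (\ref{good}). In particular $\phi$ does not vanish identically on $\gamma$, and Lemma \ref{jensen} gives both the finiteness of $N(\phi)\cap\gamma$ and the bound (\ref{count}).
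\end{proof}

\end{document}
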